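# A short proof of the Brunat–Neunhöffer theorem on the asymptotic $q$-Schur algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunat and Neunhöffer constructed Du's asymptotic algebra inside the $q$-Schur algebra over $\mathbb Q(v)$, using the canonical basis and its dual basis for an arbitrary symmetrising trace. We give a short proof of their theorem. One instance of the associative law in the Hecke algebra shows that the Du–Lusztig homomorphism is a direct sum of left cell representations, written as matrices. The theorem then follows from the identity $\operatorname{tr}(XE_{ij})=X_{ji}$. No result about cells or asymptotic algebras of $q$-Schur algebras is assumed.

## 1. Previous results and what is new

Let $A=\mathbb Z[v,v^{-1}]$ and $K=\mathbb Q(v)$, and let $\mathcal S$ be the $q$-Schur algebra over $A$. Du defined a canonical basis $(\theta_b)$ of $\mathcal S$ in [D1]. In [D2] he defined an asymptotic algebra $\mathcal J_A$ and a homomorphism $\Phi:\mathcal S\to\mathcal J_A$.

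Brunat and Neunhöffer [BN, Theorem 5.5] adapted Neunhöffer's work on Hecke algebras [N] to this setting. They proved that certain products $c_d^{-1}\theta_b\theta_d^\vee$ span a copy of $\mathcal J_A$ inside $K\mathcal S$. This copy is a direct sum of full matrix rings over $A$, and $\Phi$ becomes the inclusion of $\mathcal S$ in it.

Theirs is the only proof of the full statement that I know. It first transfers Lusztig's properties of cells to $\mathcal S$, as a list Q1–Q15. It then quotes three substantial theorems:

- Du's theorem that the left cell modules of $K\mathcal S$ are simple;
- Du's theorem that $\Phi$ is a homomorphism and is bijective over $K$;
- the theorem of Kazhdan and Lusztig [KL] that isomorphic left cell modules in type A have identical matrices.

With these it builds matrix units from the Schur relations, matches the units belonging to different cells, finds their multiplication table, and finally evaluates $\Phi$ on them.

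Later work generalises parts of this. Cui, Luo and Wang [CLW] and Cui, Luo and Xu [CLX] treat $\Phi$ in all finite types, again through analogues of Lusztig's list, including the two-variable identity P15. Li [Li] shows that suitable products of a cellular basis with its dual basis form a basis of any semisimple symmetric cellular algebra. His result does not involve $\Phi$.

**What is new is the proof.** We show directly that $\Phi(h)$ is the matrix of $h$ on the cell modules, before introducing any trace form. This has three advantages.

1. The three theorems above are not quoted. They come out of the argument, starting from the single identity (4) below.
2. The list Q1–Q15, property P15, the Schur relations and the matching of matrix units are not needed.
3. The dual basis enters in one line, equation (8).

The only cell theory we quote consists of five standard facts about the symmetric group, on which [BN] also relies.

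## 2. Definitions and statement

We write $[u:e]$ for the coefficient of a basis element $e$ in $u$.

### The Hecke algebra

Let $W$ be the symmetric group of degree $r$. Let $\mathcal H$ be its Hecke algebra over $A$, with $(T_s-v)(T_s+v^{-1})=0$ for each simple reflection $s$. Let $(C_w)$ be the Kazhdan–Lusztig basis, with $C_s=T_s+v^{-1}$. Put
$$g_{x,y,z}=[C_xC_y:C_z],\qquad \mathbf a(z)=\max_{x,y}\deg g_{x,y,z}\ \ge 0,$$
and let $\gamma_{x,y,z^{-1}}\in\mathbb Z$ be the coefficient of $v^{\mathbf a(z)}$ in $g_{x,y,z}$.

We use the usual cell preorders $\le_L$ and $\le_R$, which are exchanged by inversion. If $g_{x,y,z}\neq0$, then $z\le_L y$ and $z\le_R x$. Let $L(w)$ and $R(w)$ be the left and right descent sets of $w$. Let $D\subseteq W$ be the set of distinguished involutions.

We use the following facts.

- **(F1)** If $s$ is a simple reflection and $x\ne y$, then $g_{s,x,y}\in\mathbb Z$. If $x\le_L y$, then $R(x)\supseteq R(y)$. If $x\le_R y$, then $L(x)\supseteq L(y)$.
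- **(F2)** If $x\le_L y$, then $\mathbf a(x)\ge\mathbf a(y)$, with equality only if $x\sim_L y$. The same holds for $\le_R$.
- **(F3)** Each left cell contains exactly one $d\in D$. We have $d=d^{-1}$, and $\gamma_{x^{-1},x,d}=1$ for every $x$ in that cell.
- **(F4)** We have $\gamma_{x,y,z}=\gamma_{y,z,x}\ge0$, and this number is zero unless $x\sim_L y^{-1}$.
- **(F5)** A left cell and a right cell have at most one common element.

For (F1), see [L, §6 and Lemma 8.6]. Facts (F2)–(F4) are Lusztig's P4–P10 and P13 together with positivity, and hold for every finite Weyl group [L, §§14–15]. Fact (F5) holds because left and right cells are the fibres of the two Robinson–Schensted tableaux [KL], [A, Theorem A]. For purely algebraic proofs of (F2)–(F5), see [G].

### The $q$-Schur algebra

Fix any $n,r\ge1$. Let $\Lambda$ be the set of compositions of $r$ with $n$ non-negative parts. For $\lambda\in\Lambda$, let $W_\lambda$ be the Young subgroup, $I_\lambda$ its set of simple reflections, and $w_\lambda$ its longest element. Put $x_\lambda=\sum_{w\in W_\lambda}v^{l(w)}T_w=v^{l(w_\lambda)}C_{w_\lambda}$, and
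$$\mathcal S=\mathcal S_q(n,r)=\operatorname{End}_{\mathcal H}\Big(\bigoplus_{\lambda\in\Lambda}x_\lambda\mathcal H\Big),\qquad q=v^2.$$
The algebra $K\mathcal S$ is semisimple, being the endomorphism algebra of a finite-dimensional module over the semisimple algebra $K\mathcal H$.

We label double cosets by their longest elements, which are the elements $\sigma(\cdot)$ of [BN]. The index set and its distinguished elements are then
$$M=\{(\lambda,w,\mu)\in\Lambda\times W\times\Lambda: I_\lambda\subseteq L(w),\ I_\mu\subseteq R(w)\},$$
$$\mathcal D=\{(\lambda,i,\lambda)\in M: i\in D\}.$$
Put $\mathbf a(\lambda,w,\mu)=\mathbf a(w)$.

Du's $A$-basis $(\theta_b)_{b\in M}$ of $\mathcal S$ is as follows [D1]. The map $\theta_{(\lambda,w,\mu)}$ sends the generator $C_{w_\mu}$ of the $\mu$-summand to $C_w$ in the $\lambda$-summand, and kills the other summands. Since $C_wT_s=vC_w$ for $s\in R(w)$, we have $C_wC_{w_\mu}=\pi_\mu C_w$, where $\pi_\mu=\sum_{u\in W_\mu}v^{2l(u)-l(w_\mu)}$. So on the $\mu$-summand this map is left multiplication by $\pi_\mu^{-1}C_w$. Hence
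$$\theta_{(\kappa,x,\lambda')}\,\theta_{(\lambda,y,\mu)}=\delta_{\lambda'\lambda}\,\pi_\lambda^{-1}\sum_z g_{x,y,z}\,\theta_{(\kappa,z,\mu)}.\tag{1}$$
By (F1), every triple occurring here with non-zero coefficient lies in $M$.

The preorder $\le_L$ on $M$ is generated by the relations $b'\le_L b$ whenever $[h\theta_b:\theta_{b'}]\ne0$ for some $h\in K\mathcal S$. Its equivalence classes are the *left cells*. On the *cell module* of a left cell $\Gamma$, an element $h$ acts by the matrix $([h\theta_b:\theta_{b'}])_{b',b\in\Gamma}$.

The *asymptotic ring* $\mathcal J$ has $\mathbb Z$-basis $(t_b)_{b\in M}$ and product
$$t_{(\kappa,x,\lambda')}\,t_{(\lambda,y,\mu)}=\delta_{\lambda'\lambda}\sum_z\gamma_{x,y,z^{-1}}\,t_{(\kappa,z,\mu)}.\tag{2}$$
Write $\mathcal J_A$ and $\mathcal J_K$ for its scalar extensions. The *Du–Lusztig map* is the $K$-linear map
$$\Phi:K\mathcal S\to\mathcal J_K,\qquad \Phi(h)=\sum_{d\in\mathcal D}\ \sum_{\substack{b\in M\\ \mathbf a(b)=\mathbf a(d)}}[h\theta_d:\theta_b]\,t_b.\tag{3}$$
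Clearly $\Phi(\mathcal S)\subseteq\mathcal J_A$. We assume nothing else about $\mathcal J$ or $\Phi$.

### The theorem

Let $\tau$ be any non-degenerate symmetrising trace form on $K\mathcal S$. Define the dual basis by $\tau(\theta_b\theta_{b'}^\vee)=\delta_{bb'}$. The *Schur elements* $c_\chi\in K^\times$ are defined by $\tau=\sum_\chi c_\chi^{-1}\chi$, where $\chi$ runs over the irreducible characters. For $d\in\mathcal D$, let $c_d$ be the Schur element of the cell module of the left cell containing $d$. Part (i) below justifies these definitions.

**Theorem** (Du for (i); Brunat–Neunhöffer for (ii) and (iii)).

(i) *The map $\Phi:K\mathcal S\to\mathcal J_K$ is an isomorphism of split semisimple algebras. Each left cell of $M$ contains exactly one element of $\mathcal D$, and its cell module is simple over $K$.*

(ii) *If $b\in M$, $d\in\mathcal D$ and $b\sim_L d$, then $\Phi(c_d^{-1}\theta_b\theta_d^\vee)=t_b$.*

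(iii) *Put*
$$\mathcal B=\{c_d^{-1}\theta_b\theta_d^\vee: b\in M,\ d\in\mathcal D,\ b\sim_Ld\},\qquad \mathcal J_\tau=\langle\mathcal B\rangle_A.$$
*Then $\mathcal B$ is a basis of matrix units of $K\mathcal S$. The lattice $\mathcal J_\tau$ is an $A$-subalgebra containing $\mathcal S$, and it is a direct sum of full matrix rings over $A$. There is a commutative diagram of algebras*
$$\begin{array}{ccccc}
\mathcal S&\hookrightarrow&\mathcal J_\tau&\hookrightarrow&K\mathcal S\\[2pt]
\Vert&&{\scriptstyle\Phi}\downarrow{\scriptstyle\cong}&&{\scriptstyle\Phi}\downarrow{\scriptstyle\cong}\\[2pt]
\mathcal S&\xrightarrow{\ \Phi\ }&\mathcal J_A&\hookrightarrow&\mathcal J_K.
\end{array}$$

## 3. One associativity identity

By (F3) and inversion, each $w\in W$ satisfies $i\sim_R w\sim_L j$ for unique $i,j\in D$. By (F5), the pair $(i,j)$ determines $w$. Write $w=w_{ij}$ and $C_{ij}=C_w$, and write $i\approx j$ when $w_{ij}$ exists.

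We have $w_{ii}=i$ and $w_{ij}^{-1}=w_{ji}$, so $\approx$ is reflexive and symmetric. By (F2), $\mathbf a(i)=\mathbf a(w_{ij})=\mathbf a(j)$.

For $h\in\mathcal H$ put
$$m^j_{ki}(h)=[hC_{ij}:C_{kj}],\qquad G_{ijl}=[C_{ij}C_{jl}:C_{il}].$$
Either expression is read as $0$ if one of the basis elements in it does not exist.

**Lemma.**

(a) *The relation $\approx$ is an equivalence relation. The number $\gamma_{x,y,z^{-1}}$ is $1$ if $(x,y,z)=(w_{ij},w_{jl},w_{il})$ for some $i\approx j\approx l$, and is $0$ otherwise.*

(b) *For $i,j,k$ in one equivalence class, $m^j_{ki}(h)$ does not depend on $j$.*

*Proof.* Suppose $i\approx j$, $j\approx l$ and $k\approx l$, and let $a$ be their common $\mathbf a$-value. Compare the coefficients of $C_{kl}$ in
$$(hC_{ij})\,C_{jl}=h\,(C_{ij}C_{jl}).$$
On the left, a term $C_z$ of the bracket contributes only if $w_{kl}\le_R z\le_L w_{ij}$. Both ends have $\mathbf a$-value $a$, so (F2) gives $w_{kl}\sim_R z\sim_L w_{ij}$, that is, $z=w_{kj}$. On the right, a term $C_z$ of the bracket contributes only if $w_{kl}\le_L z\le_R w_{ij}$, which in the same way forces $z=w_{il}$. Each side therefore has at most one term, and
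$$m^j_{ki}(h)\,G_{kjl}=G_{ijl}\,m^l_{ki}(h).\tag{4}$$

(a) Let $i\approx j\approx l$. Taking $k=j$ and $h=C_{ji}$ in (4) gives
$$G_{jij}\,G_{jjl}=G_{ijl}\,G_{jil}.$$
Each of the four factors has degree at most $a$, and by (F4) its coefficient of $v^a$ is a non-negative integer. For the two factors on the left, these coefficients are
$$\gamma_{w_{ji},w_{ij},j}=1\qquad\text{and}\qquad\gamma_{j,w_{jl},w_{lj}}=\gamma_{w_{jl},w_{lj},j}=1,$$
by (F3) and (F4). Comparing coefficients of $v^{2a}$ shows that $G_{ijl}$ has leading term $v^a$. In particular $w_{il}$ exists, so $\approx$ is transitive, and $\gamma_{w_{ij},w_{jl},w_{il}^{-1}}=1$.

Conversely, suppose $\gamma_{x,y,z^{-1}}\ne0$. Then (F4) gives $x\sim_Ly^{-1}$, $y\sim_Lz$ and $z\sim_Rx$. So $(x,y,z)$ has the stated form.

(b) Let $j,l$ lie in one class. The maps $h\mapsto(m^j_{ki}(h))_{k,i}$ and $h\mapsto(m^l_{ki}(h))_{k,i}$ are the representations of $\mathcal H$ on the left cells of $j$ and $l$. It suffices to show that they agree on the generators $h=C_s$.

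We have just seen that both factors $G$ in (4) have leading term $v^a$. If $k=i$, these factors are equal, and we cancel them. If $k\neq i$, then $m^j_{ki}(C_s)$ and $m^l_{ki}(C_s)$ are integers by (F1), and we compare coefficients of $v^a$. In both cases $m^j_{ki}(C_s)=m^l_{ki}(C_s)$. ∎

## 4. Proof of the theorem

### Step 1. The $t_b$ are matrix units

For $\alpha=(\lambda,i,\lambda)$ and $\beta=(\mu,j,\mu)$ in $\mathcal D$, write $\alpha\approx\beta$ if $i\approx j$. Let $\Omega$ run over the equivalence classes of $\mathcal D$.

By (F1), $L(w_{ij})=L(i)=R(i)$ and $R(w_{ij})=R(j)=L(j)$. Hence
$$(\alpha,\beta)\longmapsto(\lambda,w_{ij},\mu)$$
is a bijection from $\bigsqcup_\Omega\Omega\times\Omega$ onto $M$, and it sends $(\alpha,\alpha)$ to $\alpha$. We use it to write the bases as $\theta_{\alpha\beta}$ and $t_{\alpha\beta}$.

By Lemma (a), the product (2) reads $t_{\alpha\beta}\,t_{\beta'\varepsilon}=\delta_{\beta\beta'}\,t_{\alpha\varepsilon}$. Thus
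$$\mathcal J=\bigoplus_\Omega\operatorname{Mat}_\Omega(\mathbb Z),\quad\text{with matrix units }t_{\alpha\beta}.\tag{5}$$

### Step 2. The map $\Phi$ is the sum of the cell representations

Let $F_a$ be the $K$-span of the $\theta_b$ with $\mathbf a(b)\ge a$. We claim that for $\alpha,\beta\in\Omega$ and $h\in K\mathcal S$,
$$h\,\theta_{\alpha\beta}\equiv\sum_{\varepsilon\in\Omega}\rho_{\varepsilon\alpha}(h)\,\theta_{\varepsilon\beta}\pmod{F_{\mathbf a(\alpha)+1}},\tag{6}$$
with coefficients $\rho_{\varepsilon\alpha}(h)$ that do not depend on $\beta$.

It suffices to take $h=\theta_{(\kappa,x,\lambda')}$. With $\alpha,\beta$ as in Step 1, apply (1) with $y=w_{ij}$. Every $z$ that occurs satisfies $z\le_Lw_{ij}$. By (F2), either $\mathbf a(z)>\mathbf a(\alpha)$ or $z=w_{kj}$ for some $k$. This gives the shape of (6). For $\varepsilon=(\kappa',k,\kappa')$, the coefficient of $\theta_{\varepsilon\beta}$ is
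$$\delta_{\kappa\kappa'}\,\delta_{\lambda\lambda'}\,\pi_\lambda^{-1}\,m^j_{ki}(C_x).$$
It does not involve $\mu$, and by Lemma (b) it does not depend on $j$. This proves the claim.

By (6), each $F_a$ is a left ideal. Moreover, for fixed $\beta\in\Omega$ the elements $\theta_{\alpha\beta}$ give a basis of a submodule of $K\mathcal S/F_{\mathbf a(\beta)+1}$. So $\rho^\Omega=(\rho_{\varepsilon\alpha})_{\varepsilon,\alpha\in\Omega}$ is a matrix representation of $K\mathcal S$. Substituting (6), with $\beta=\alpha$, into the definition (3) gives
$$\Phi(h)=\sum_\Omega\ \sum_{\varepsilon,\alpha\in\Omega}\rho_{\varepsilon\alpha}(h)\,t_{\varepsilon\alpha},\qquad\text{that is,}\qquad\Phi=\bigoplus_\Omega\rho^\Omega.\tag{7}$$
Hence $\Phi$ is a unital algebra homomorphism.

By (6), the kernel of $\Phi$ sends each $F_a$ into $F_{a+1}$, so it is a nilpotent ideal. As $K\mathcal S$ is semisimple, the kernel is zero. Both algebras have dimension $|M|$, so $\Phi$ is an isomorphism. In particular, the $\rho^\Omega$ are precisely the irreducible representations of $K\mathcal S$.

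The left cells of $M$ are the columns $\Omega\times\{\beta\}$. Indeed, by (6) a generating step of $\le_L$ either raises $\mathbf a$ or stays in one column, so each left cell lies in a column. Conversely, $\Phi$ is onto, so no linear form $\rho_{\varepsilon\alpha}$ is zero. Hence $(\varepsilon,\beta)\le_L(\alpha,\beta)$ for all $\varepsilon,\alpha\in\Omega$.

The column $\Omega\times\{\beta\}$ contains exactly one element of $\mathcal D$, namely $(\beta,\beta)$. By (6) its cell module is $\rho^\Omega$. This proves (i).

### Step 3. The dual basis

Put $e_{\alpha\varepsilon}=\Phi^{-1}(t_{\alpha\varepsilon})$. A trace form on a full matrix algebra is a multiple of the matrix trace. So $\tau=\sum_\Omega c_\Omega^{-1}\operatorname{tr}\rho^\Omega$, where the coefficients are non-zero because $\tau$ is non-degenerate. By Step 2, $c_d=c_\Omega$ for $d\in\Omega$.

For $\alpha,\varepsilon,\beta\in\Omega$ and every $h\in K\mathcal S$,
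$$\tau(h\,\theta_{\alpha\beta}\theta^\vee_{\varepsilon\beta})=[h\theta_{\alpha\beta}:\theta_{\varepsilon\beta}]=\rho_{\varepsilon\alpha}(h)=\operatorname{tr}\rho^\Omega(h\,e_{\alpha\varepsilon})=c_\Omega\,\tau(h\,e_{\alpha\varepsilon}).\tag{8}$$
Since $\tau$ is non-degenerate,
$$c_\Omega^{-1}\,\theta_{\alpha\beta}\theta^\vee_{\varepsilon\beta}=e_{\alpha\varepsilon}.$$
The case $\varepsilon=\beta$ is (ii).

Thus $\mathcal B=\{\Phi^{-1}(t_b):b\in M\}$ and $\mathcal J_\tau=\Phi^{-1}(\mathcal J_A)$. By (5), $\mathcal B$ is a basis of matrix units, and $\Phi$ restricts to an isomorphism of $A$-algebras
$$\mathcal J_\tau\ \xrightarrow{\ \sim\ }\ \mathcal J_A=\bigoplus_\Omega\operatorname{Mat}_\Omega(A).$$
Finally, $\Phi(\mathcal S)\subseteq\mathcal J_A$ gives $\mathcal S\subseteq\mathcal J_\tau$. The diagram commutes because each of its arrows is an inclusion or a restriction of $\Phi$. This proves (iii). ∎

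## 5. Remarks

**Independence of the trace.** The proof shows that neither $\mathcal B$ nor $\mathcal J_\tau$ depends on $\tau$. By (7), $\mathcal J_\tau$ is the set of elements of $K\mathcal S$ whose matrices on all left cell modules have entries in $A$.

**Credit for the ingredients.** The conclusions of the Lemma are known: see [G, §5] for the values of $\gamma$, and the proof of [KL, Theorem 1.4] for (b). Here both are derived from (4). Taking leading terms in the associative law is Lusztig's technique [L, §§15, 18]. The point in type A is that the resulting sums have only one term. Formula (6) is the cellularity property of Du's basis; compare [GL] and [DR]. The nilpotent-kernel argument is also Lusztig's [L, §18], and is used for Schur algebras in [CLX, §3].
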